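\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\mathbf o}

\title{High-dimensional expanders over abelian groups need more generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An abelian group $G$ has Cayley graphs with second eigenvalue $\lambda$ and degree $O(\lambda^{-2}\log|G|)$. Dikstein, Liu and Wigderson left open whether Cayley high-dimensional expanders can be as sparse as this. We show that they cannot: in every dimension $d\geq 2$, a Cayley $\lambda$-local spectral expander over a large abelian group $G$ has degree at least $\lambda^{-(d+2)+o(1)}\log|G|$.
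\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic problem about expander graphs is to determine how the quality of expansion limits the degree. For Cayley graphs of abelian groups, this is also a problem in coding theory, since a set of generators for $\F_2^n$ gives a good expander precisely when it defines a code of large distance. Background on expanders and their uses may be found in~\cite{HLW06}.

For graphs, the answer is known up to a logarithmic factor. Alon and Roichman~\cite{AR94} proved that logarithmically many random elements of a finite group generate an expander. When the group $G$ is abelian, $O(\lambda^{-2}\log|G|)$ random elements are enough to bring every non-trivial normalized eigenvalue below $\lambda$. In the other direction, the linear programming bound of McEliece, Rodemich, Rumsey and Welch~\cite{MRRW77} implies that for large $n$ the group $\F_2^n$ requires
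\begin{equation}
\label{eq:LP}
\Omega\left(\frac{n}{\lambda^2\log(1/\lambda)}\right)
\end{equation}
generators, as noted by Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP92}.

Our subject is the same problem for simplicial complexes. Among the several notions of high-dimensional expansion (see the survey~\cite{L18}), we consider local spectral expansion, which goes back to Garland~\cite{G73} and was given its present form by Dinur and Kaufman~\cite{DK17} and Oppenheim~\cite{O18}. Complexes of bounded degree with this property arise from non-abelian groups~\cite{KO18, LSV05}.

We need some definitions. A \emph{$d$-dimensional complex} $X$ is given by a finite vertex set $X(0)$ and a probability distribution on its $(d+1)$-element subsets. The \emph{faces} of $X$ are the subsets of sets of positive probability. Every vertex is assumed to lie in a face, and $X(1)$ denotes the set of two-element faces, or edges. Throughout, $(x_0,\dots,x_d)$ is a random set from the distribution, listed in a uniformly random order. The \emph{link} of a face $F$ of size $k\leq d-1$ is the weighted graph whose random edge is $(x_k,x_{k+1})$ conditioned on $\{x_0,\dots,x_{k-1}\}=F$. We call $X$ a \emph{$\lambda$-local spectral expander} if the random walk on every link, including the link of the empty face, has second largest eigenvalue at most $\lambda$.\footnote{Some authors also bound the negative eigenvalues, which only strengthens the hypothesis. Others bound only the links with $k=d-1$ and ask that the rest be connected. By the trickling-down theorem~\cite{O18}, this gives our condition with $\lambda/(1-(d-1)\lambda)$ in place of $\lambda$, a change that does not affect our results.}

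We say that $X$ is a \emph{Cayley complex} over a finite group $G$ if $X(0)=G$, the vertex $x_0$ is uniformly distributed and $x_0^{-1}x_1$ is independent of $x_0$. Its \emph{generating set} $S$ is the support of $x_0^{-1}x_1$ and its \emph{degree} is $|S|$. Every translation-invariant complex is of this kind, but we do not require the higher faces to be invariant.

How small can the degree of a Cayley $\lambda$-local spectral expander over $\F_2^n$ be? The upper bounds have improved quickly. For fixed $d$ and $\lambda$, Golowich~\cite{G23} achieved degree $2^{O(\sqrt n)}$ and Dikstein, Liu and Wigderson~\cite{DLW24} achieved $2^{n^\epsilon}$. Very recently, Mao~\cite{M26} obtained degree polynomial in $n$ when $d=2$. The best lower bound for small $\lambda$, however, has remained~\eqref{eq:LP}, which uses only the underlying graph. Dikstein, Liu and Wigderson~\cite{DLW24} proved further bounds in terms of the structure of the links, but pointed out that these do not exclude complexes whose degree matches~\eqref{eq:LP}. That is, it was possible that expansion in all of the links costs nothing beyond expansion of the graph.

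We show that this is false already in dimension two and that the cost grows with the dimension.

\subsection{The results}
\label{ssec:results}

Our main result applies to all finite abelian groups.

\begin{thm}
\label{thm:main}
For every $d\geq 2$ and $\epsilon>0$, there exist $\lambda_0>0$ and $C$ such that the following holds for $0<\lambda\leq\lambda_0$. If $G$ is a finite abelian group with $\log|G|>\lambda^{-C}$, then every $d$-dimensional Cayley $\lambda$-local spectral expander over $G$ has degree at least $\lambda^{-(d+2)+\epsilon}\log|G|$.
\end{thm}

In particular, a two-dimensional complex over $\F_2^n$ needs $n/\lambda^{4-o(1)}$ generators, where a graph needs only $O(n/\lambda^2)$. Some lower bound on $|G|$ is necessary, because the complete complex on $G$ has degree $|G|-1$ and is a $\lambda$-local spectral expander for every $\lambda>0$.

For a general group, the same bound holds with the abelianization of any subgroup in place of $G$, once we divide by the index. This is a high-dimensional form of the obstruction used by Lubotzky and Weiss~\cite{LW93} to show that solvable groups of bounded derived length do not give expanders of bounded degree.

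\begin{thm}
\label{thm:subgroups}
For every $d\geq 2$ and $\epsilon>0$, there exist $\lambda_0>0$ and $C$ such that the following holds for $0<\lambda\leq\lambda_0$. If a finite group $G$ carries a $d$-dimensional Cayley $\lambda$-local spectral expander with generating set $S$, then every subgroup $H$ of $G$ satisfies
\[\log|H/[H,H]|\leq\lambda^{d+2-\epsilon}\,[G:H]\max\{|S|,\lambda^{-C}\}.\]
\end{thm}

There is also a consequence for complexes with no symmetry. Garland's method shows that the first rational homology of a good local spectral expander vanishes, but it says nothing about the size of the torsion. Golowich~\cite{G23} showed that the first homology modulo $2$ can be large. We bound the order of the whole integral homology group.

\begin{thm}
\label{thm:homology}
For every $d\geq 2$ and $\epsilon>0$, there exist $\lambda_0>0$ and $C$ such that, for $0<\lambda\leq\lambda_0$, every $d$-dimensional $\lambda$-local spectral expander $X$ satisfies
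\[\log|H_1(X;\Z)|\leq\lambda^{d+2-\epsilon}\max\{|X(1)|,\lambda^{-C}|X(0)|\}.\]
\end{thm}

Degree lower bounds of another kind, for certain high-dimensional expanders of bounded degree, were proved by Dikstein and Hopkins~\cite{DH24}. Those bounds do not grow with the number of vertices.

\subsection{Proof techniques (the $d=2$ case)}
\label{ssec:sketch}

The following is an informal account of the argument for $d=2$ and $G=\F_2^n$, with all weights uniform.

Let $T$ be a random subset of $S$ of density $p$ and let $\mu$ be the distribution of the sum of its elements. Then $\mu$ lives essentially on $\exp(O(p\log(1/p)|S|))$ points. For $s\in S$, define the \emph{overlap} of $\mu$ with its translate by $s$ to be $\sum_y\sqrt{\mu(y)\mu(y+s)}$. If the average overlap exceeds $2\lambda$, then expansion forces $\mu$ to occupy a $\lambda$-fraction of the group, so $n=O(p\log(1/p)|S|)$. The aim is therefore to get a large overlap with $p$ as small as possible. Inserting $s$ into $T$ always gives overlap about $\sqrt p$, so we may take $p\approx\lambda^2$. This recovers~\eqref{eq:LP}, and is close to the proofs of the linear programming bound by Friedman and Tillich~\cite{FT05} and Navon and Samorodnitsky~\cite{NS09}.

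Triangles offer other ways to add $s$. Since the links expand, $s$ can be written as $u_1+s_1$ with $u_1,s_1\in S$ in at least $D\approx\lambda^{-2}$ ways. We may expand $s_1$ in the same manner, and so on, arriving after $r$ steps at about $D^r$ relations
\begin{equation}
\label{eq:sketch}
s=u_1+u_2+\cdots+u_{r+1}.
\end{equation}
Suppose that $T$ contains the terms with even index. Replacing them by the terms with odd index adds $s$ to the sum while hardly changing the size of $T$. The expected number of available exchanges is roughly $D^rp^{r/2}$, which for long chains is large as soon as $p$ is a little more than $D^{-2}\approx\lambda^4$. The idea of lengthening short relations into chains and then exchanging half of the terms is due to Kothari and Manohar~\cite{KM24}, who combined it with the Kikuchi graphs of~\cite{WEM19} to prove lower bounds for locally correctable codes.

In our setting, each generator may lie in only a bounded number of triangles, the weights are arbitrary and different chains may share many terms. What we must prove is that each half of a random relation~\eqref{eq:sketch} is well spread, meaning that any $m$ of its terms take prescribed values with probability at most about $p^m$. A planting argument, as in the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ22}, then shows that exchanges do not distort the distribution of $T$ too much.

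Spreadness comes from a statement about densities, Lemma~\ref{lem:drop}. When a random edge is replaced by another edge of a random triangle containing it, the density of its distribution, evaluated at the random edge, typically falls by a factor of $\lambda^2$. Each term of~\eqref{eq:sketch} is two such steps beyond the previous term of the same parity, which explains the exponent $4$. In dimension $d$, a top face containing the edge offers $d-1$ triangles, and we show that one of them makes the density fall by a factor of $\lambda^d$. Using this choice at one of the two steps gives the exponent $d+2$.

\section{Proof of main theorem}
\label{sec:proof}

All three theorems follow from one statement. Let $A$ be a finite abelian group, written additively. An \emph{$A$-labelling} of a complex $X$ consists of a map $\phi\colon X(0)\to A$, together with partitions of the vertices and of the oriented edges into classes called \emph{types}. We write $[x]$ and $[x,y]$ for the types of a vertex and an oriented edge, and require that
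\begin{enumerate}[(i)]
\item $[x,y]$ determines $[x]$, $[y]$, $[y,x]$ and $\phi(y)-\phi(x)$;
\item the distribution of $[x_0,x_1]$ conditioned on $x_0=x$ depends only on $[x]$;
\item $\phi(x_0)$ is uniform on $A$ and independent of $[x_0]$.
\end{enumerate}
Let $\cV$ and $\cS$ be the sets of vertex types and edge types, and let $\nu$ and $\pi$ be the distributions of $[x_0]$ and $[x_0,x_1]$. For $s=[x,y]$, put $\bar s=[y,x]$ and $\omega(s)=\phi(y)-\phi(x)$. Then $\pi(\bar s)=\pi(s)$ and $\omega(\bar s)=-\omega(s)$. For Theorem~\ref{thm:main}, there will be a single vertex type and the type of an edge will be its generator.

\begin{prop}
\label{prop:main}
For every $d\geq2$ and $\epsilon>0$, there exist $\lambda_0>0$ and $C$ such that, for $0<\lambda\leq\lambda_0$, every $A$-labelling of a $d$-dimensional $\lambda$-local spectral expander satisfies
\[\log|A|\leq\lambda^{d+2-\epsilon}\max\{|\cS|,\lambda^{-C}|\cV|\}.\]
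\end{prop}

For the rest of this section, we fix such a complex and labelling and set
\[\delta=\tfrac12\min\{\epsilon,1\},\qquad r=(d+2)\left(\left\lceil\frac{d+2}{\delta}\right\rceil+2\right),\]
\[N=\max\{|\cS|,\lambda^{-(2r+d+3)}|\cV|\},\qquad \ell=\lambda^{d+2-\delta}N.\]
We write $a\lesssim b$ if $a\leq C'b$ for some $C'$ depending only on $d$ and $\epsilon$, and we assume that $\lambda$ is sufficiently small in terms of $d$ and $\epsilon$.

Expansion will be used in one form only. If $(y,y')$ is a random edge of a link and $g$ is a real function on its vertices, then
\begin{equation}
\label{eq:mixing}
\E\, g(y)g(y')\leq\lambda\,\E\, g(y)^2+(\E\, g(y))^2.
\end{equation}

\subsection{Density properties}
\label{ssec:density}

Let $Z\geq0$ be a function of $(x_0,\dots,x_d)$ with $\E Z=1$ and let $\Q$ be the probability measure with density $Z$. For $K\subseteq\{0,\dots,d\}$, let $Z_K=\E[Z\mid (x_i)_{i\in K}]$, which is the density of $(x_i)_{i\in K}$ under $\Q$. All of the $Z_K$ are positive $\Q$-almost surely. We abbreviate $K\cup\{v\}$ to $K+v$ and omit braces in subscripts.

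Forgetting information rarely increases a density by much. Precisely, if $Z'$ and $Z''$ are conditional expectations of $Z$, with $Z''$ taken with respect to less information than $Z'$, then for $\eta>0$
\begin{equation}
\label{eq:forget}
\Q[Z'\leq\eta Z'']=\E\left[Z'\,1_{\{Z'\leq\eta Z''\}}\right]\leq\eta\,\E Z''=\eta.
\end{equation}

The next lemma says that if two vertices are each informative, then together they are much more so. It may be viewed as a quantitative form of the intersection axiom for conditional independence~\cite{P88}.

\begin{lemma}
\label{lem:pair}
Let $v,w\notin K$ be distinct and let $M,R>0$. The event that
\[Z_{K+v}\geq MZ_K,\qquad Z_{K+w}\geq MZ_K\qquad\text{and}\qquad Z_{K+v+w}\leq R\sqrt{Z_{K+v}Z_{K+w}}\]
has $\Q$-probability at most $2R(\lambda+1/M)$.
\end{lemma}

\begin{proof}
Condition on a value of $(x_i)_{i\in K}$ with $Z_K>0$, so that $(x_v,x_w)$ is a random edge of the corresponding link. Let $g(x_v)$ equal $\sqrt{Z_{K+v}}$ if $Z_{K+v}\geq MZ_K$ and $0$ otherwise, and define $h(x_w)$ in the same way from $Z_{K+w}$. Conditionally, $\E g^2\leq Z_K$ and
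\[\E g\leq\frac{\E Z_{K+v}}{\sqrt{MZ_K}}=\sqrt{Z_K/M},\]
and the same bounds hold for $h$. Since $g$ and $h$ are non-negative and the edge $(x_v,x_w)$ has a symmetric distribution, \eqref{eq:mixing} gives
\[\E\, g(x_v)h(x_w)\leq\tfrac12\,\E\,(g+h)(x_v)\,(g+h)(x_w)\leq 2Z_K(\lambda+1/M).\]
The $\Q$-probability of the event is the expectation of $Z_{K+v+w}$ over the event, where we have $Z_{K+v+w}\leq R\,g(x_v)h(x_w)$. The result follows by averaging over $(x_i)_{i\in K}$, as $\E Z_K=1$.
\end{proof}

We now apply this repeatedly, revealing at each stage the least informative vertex that remains.

\begin{lemma}
\label{lem:drop}
Suppose that $Z$ depends only on $(x_0,x_1)$ and that $0<\eta<1$ satisfies $\lambda<\eta^d$. Let $b\in\{0,1\}$, let $I$ be a non-empty subset of $\{2,\dots,d\}$ and put $k=|I|+1$. With $\Q$-probability at least $1-2^{d+3}d^2\eta$, there exists $j\in I$ such that
\[Z_{b,j}\leq\max\left\{\left(\frac{\lambda}{\eta^d}\right)^kZ,\ \frac{Z_b}{\eta\lambda}\right\}.\]
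\end{lemma}

\begin{proof}
Let $b'=1-b$ and $I'=I\cup\{b'\}$, so that $|I'|=k\leq d$. For $0\leq t\leq k-1$, put $M_t=\eta^t/\lambda$ and note that $M_t\geq\eta^d/\lambda>1$.

Consider a set $K$ consisting of $b$ and $t$ elements of $I'$, together with distinct $v,w\in I'\setminus K$. By Lemma~\ref{lem:pair}, the implication
\begin{equation}
\label{eq:rule}
Z_{K+v},\,Z_{K+w}\geq M_tZ_K\quad\Longrightarrow\quad Z_{K+v+w}>M_{t+1}\sqrt{Z_{K+v}Z_{K+w}}
\end{equation}
fails with $\Q$-probability at most $2(\eta^{t+1}+\eta)\leq4\eta$. There are at most $2^dd^2$ choices for $(K,v,w)$. Fix also some $j_0\in I$. By~\eqref{eq:forget}, $Z_{b,j_0}<Z/\eta$ except with $\Q$-probability $\eta$. Thus, with the stated probability, this inequality and all instances of~\eqref{eq:rule} hold. We assume from now on that they do.

If $Z_{b,j}<M_0Z_b$ for some $j\in I$, then we are done. If $Z_{b,b'}=Z$ is less than $M_0Z_b$, then $j_0$ has the required property. We may therefore assume that $Z_{b,w}\geq M_0Z_b$ for all $w\in I'$.

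Order $I'$ as $z_1,\dots,z_k$ as follows. Writing $K_t=\{b,z_1,\dots,z_t\}$, let $z_{t+1}$ be an element $w\in I'\setminus K_t$ for which $Z_{K_t+w}$ is smallest. We claim that, for $0\leq t\leq k-1$,
\begin{equation}
\label{eq:alive}
Z_{K_t+w}\geq M_tZ_{K_t}\qquad\text{for all }w\in I'\setminus K_t.
\end{equation}
The case $t=0$ is our assumption. If~\eqref{eq:alive} holds for $t$ and $w\in I'\setminus K_{t+1}$, then~\eqref{eq:rule} and the choice of $z_{t+1}$ give
\begin{equation}
\label{eq:step}
Z_{K_{t+1}+w}>M_{t+1}\sqrt{Z_{K_{t+1}}Z_{K_t+w}}\geq M_{t+1}Z_{K_{t+1}},
\end{equation}
which completes the induction.

Since $Z_K=Z$ whenever $K$ contains both $0$ and $1$, and since $M_t>1$, \eqref{eq:alive} shows that $b'\notin K_t$ for $t\leq k-1$. Hence $z_k=b'$ and $z_1\in I$. The first inequality of~\eqref{eq:step}, with $t=k-2$ and $w=b'$, now reads $Z>M_{k-1}\sqrt{Z_{K_{k-1}}Z}$. Squaring this and using~\eqref{eq:alive}, we get
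\[Z>M_{k-1}^2Z_{K_{k-1}}\geq M_{k-1}^2M_{k-2}\cdots M_1Z_{K_1}\geq(\eta^d/\lambda)^kZ_{b,z_1},\]
so we may take $j=z_1$.
\end{proof}

\subsection{Spread properties}
\label{ssec:spread}

We now build the random relation~\eqref{eq:sketch}. Choose $s_0$ according to $\pi$. For $k=1,\dots,r$, given everything chosen so far, pick the \emph{$k$-th face} according to the distribution of $(x_0,\dots,x_d)$ conditioned on $[x_0,x_1]=s_{k-1}$. Then pick an independent uniform index $J_k\in\{2,\dots,d\}$ and, using the vertices of the $k$-th face, set
\[s_k=[x_0,x_{J_k}]\qquad\text{and}\qquad u_k=[x_{J_k},x_1].\]
Finally, set $u_{r+1}=s_r$. By induction, each face has the original distribution of $(x_0,\dots,x_d)$, and each $s_k$ and $u_k$ has distribution $\pi$. Since $\omega(s_{k-1})=\omega(s_k)+\omega(u_k)$ for $1\leq k\leq r$, we have
\begin{equation}
\label{eq:relation}
\omega(s_0)=\omega(u_1)+\cdots+\omega(u_{r+1}).
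\end{equation}

For random variables $U$ and $Y$, we write $\P(U\mid Y)$ for the random variable that equals $\P[U=u\mid Y=y]$ when $(U,Y)=(u,y)$. If $U$ is an edge type, we write $D(U\mid Y)=\P(U\mid Y)/\pi(U)$.

\begin{lemma}
\label{lem:chain}
With probability at least $d^{-r}/2$, all of the following hold:
\begin{enumerate}[(a)]
\item $D(s_k\mid s_i)\lesssim\lambda^{2(k-i)}N$ for $0\leq i\leq k\leq r$;
\item $D(u_k\mid s_i)\lesssim\lambda^{2(k-i)}N$ for $0\leq i<k\leq r$;
\item $D(u_1\mid s_0)\lesssim\lambda^dN$ and $D(u_k\mid s_{k-2})\lesssim\lambda^{d+2}N$ for $2\leq k\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be a constant, to be chosen in terms of $d$ and $r$. In this proof, the constant in $O(\eta)$ depends only on $d$ and $r$, while those hidden by $\lesssim$ may also depend on $\eta$.

Fix $0\leq i<k\leq r$ and condition on $s_i$. Let $f$ be the conditional density of $s_{k-1}$ with respect to $\pi$. The $k$-th face then has distribution $\Q$ with density $Z=f([x_0,x_1])$, and the value of $Z$ at this face is $D(s_{k-1}\mid s_i)$. For $b\in\{0,1\}$, properties (i) and (ii) show that $Z_b$ is a function of $[x_b]$. As it has mean one, $Z_b\leq1/\nu([x_b])$.

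For $2\leq j\leq d$, put
\[F_j=\E[Z\mid[x_0,x_j]]\qquad\text{and}\qquad F_j'=\E[Z\mid[x_j,x_1]].\]
These are the densities under $\Q$ of the two edge types. By symmetry, the functions of the type that they define do not depend on $j$, so $D(s_k\mid s_i)=F_{J_k}$ and $D(u_k\mid s_i)=F'_{J_k}$. By~\eqref{eq:forget}, we have $F_j\leq Z_{0,j}/\eta$ and $F_j'\leq Z_{1,j}/\eta$ for all $j$, except with probability $O(\eta)$.

Removing the conditioning, $\nu([x_b])\geq\eta/|\cV|$ except with probability $\eta$. In that case $Z_b/\lambda\lesssim|\cV|/\lambda\leq\lambda^{2r+d+2}N$. We now apply Lemma~\ref{lem:drop} with each $I=\{j\}$ and each $b$, and once more with $I=\{2,\dots,d\}$ and $b=1$. Except with probability $O(\eta)$, we find that
\begin{equation}
\label{eq:all}
F_j,\ F_j'\lesssim\max\{\lambda^2D(s_{k-1}\mid s_i),\ \lambda^{2r+d+2}N\}\quad\text{for every }j
\end{equation}
and
\begin{equation}
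\label{eq:some}
F_j'\lesssim\max\{\lambda^dD(s_{k-1}\mid s_i),\ \lambda^{2r+d+2}N\}\quad\text{for some }j.
\end{equation}
Moreover, $D(s_i\mid s_i)=1/\pi(s_i)\leq N/\eta$ except with probability $\eta$. Taking a union bound over $i$ and $k$ and iterating~\eqref{eq:all}, we see that (a) and (b) hold except with probability $O(\eta)$.

Let $E_k$ be the event that the inequality in~\eqref{eq:some} holds for $i=\max\{k-2,0\}$ and $j=J_k$. The set of indices $j$ for which it holds is determined by the choices made before $J_k$, as are the events $E_1,\dots,E_{k-1}$, and this set is empty with probability $O(\eta)$. Therefore,
\[\P[E_1\cap\cdots\cap E_k]\geq\frac1{d}\left(\P[E_1\cap\cdots\cap E_{k-1}]-O(\eta)\right).\]
It follows that (a), (b) and $E_1,\dots,E_r$ hold simultaneously with probability at least $d^{-r}-O(\eta)$, which is at least $d^{-r}/2$ when $\eta$ is small. Together, (a) and $E_1,\dots,E_r$ imply (c).
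\end{proof}

For $I\subseteq\{1,\dots,r+1\}$, write $u_I=(u_k)_{k\in I}$. The first and last terms of the relation are less random than the others, as each is only one step from its predecessor. The length of the chain makes up for the last term, but not for the first, which accounts for the factor $\kappa_I$ below.

\begin{lemma}
\label{lem:spread}
There is an event $\cG$ of probability at least $d^{-r}/4$ on which every non-empty $I\subseteq\{1,\dots,r+1\}$ whose elements all have the same parity satisfies
\[\P(u_I\mid s_0)\lesssim\kappa_I\prod_{k\in I}\ell\pi(u_k),\]
where $\kappa_I=\lambda^{\delta-2}$ if $1\in I$ and $\kappa_I=1$ otherwise.
\end{lemma}

\begin{proof}
Write $I=\{k_1<\cdots<k_m\}$, put $k_0=0$ and $g_t=k_t-k_{t-1}$, and let
\[q_t=\frac{\P(u_{k_t}\mid s_0,u_{k_1},\dots,u_{k_{t-1}})}{\ell\pi(u_{k_t})}.\]
We need to show that $q_1\cdots q_m\lesssim\kappa_I$.

If $Y$ is a function of $Y'$, then for any $U$ and $\eta'>0$,
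\[\P\big[\P(U\mid Y')\leq\eta'\,\P(U\mid Y)\big]\leq\eta',\]
as one sees by conditioning on $Y'$ and summing over the values of $U$. Given $k_{t-1}\leq i<k_t$, we apply this with $U=u_{k_t}$, $Y=(s_0,u_{k_1},\dots,u_{k_{t-1}})$ and $Y'$ the list of all choices made up to and including step $i$. By construction, $\P(u_{k_t}\mid Y')=\P(u_{k_t}\mid s_i)$. Taking $\eta'$ to be a small constant and using a union bound, we find that, except with probability $d^{-r}/4$,
\[q_t\lesssim D(u_{k_t}\mid s_i)/\ell\qquad\text{for all }I,\ t\text{ and }k_{t-1}\leq i<k_t.\]
Let $\cG$ be the event that this and the conclusions of Lemma~\ref{lem:chain} hold. Since $N/\ell=\lambda^{\delta-d-2}$, we have the following bounds on $\cG$.
\begin{itemize}
\item If $k_t=1$, then $q_t\lesssim\lambda^{\delta-2}$ by (c).
\item If $2\leq k_t\leq r$, then $g_t\geq2$. Taking $i=k_t-2$ in (c) gives $q_t\lesssim\lambda^\delta$, while taking $i=k_{t-1}$ in (b) gives $q_t\lesssim\lambda^{2g_t-d-2}$.
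\item If $k_t=r+1$, then taking $i=k_{t-1}$ in (a) gives $q_t\lesssim\lambda^{2(g_t-1)-d-2}\leq\lambda^{-d-2}$.
\end{itemize}

These bounds suffice at once if $r+1\notin I$, so suppose that $k_m=r+1$. If $g_m\geq d+2$, then $q_m\lesssim1$. If $g_t\geq d+2$ for some $t<m$, then $q_t\lesssim\lambda^{d+2}$, so $q_tq_m\lesssim 1$. Otherwise, every gap is less than $d+2$, so $m>r/(d+2)\geq(d+2)/\delta+2$. In this case, there are at least $m-2$ factors with $2\leq k_t\leq r$ and their product is $\lesssim\lambda^{\delta(m-2)}\leq\lambda^{d+2}$, which again cancels $q_m$. In every case, $q_1\cdots q_m\lesssim\kappa_I$.
\end{proof}

\subsection{Spectral properties}
\label{ssec:spectral}

Let $T$ be a random multiset of edge types, independent of the chain, in which the multiplicities of the elements $s\in\cS$ are independent Poisson variables with means $\ell\pi(s)$. Thus $\E|T|=\ell$. For a tuple $\ba\in\cS^m$, let $T+\ba$ be the multiset obtained by adding the entries of $\ba$ to $T$. We extend $\omega$ additively to multisets and tuples.

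We first check that adding a well-spread tuple does not change the distribution of $T$ by much.

\begin{lemma}
\label{lem:plant}
Let $\kappa\geq1$ and let $\xi$ be a measure on $\cS^m$ of total mass at most $1$ such that, for every non-empty $I\subseteq\{1,\dots,m\}$ and every $(c_i)_{i\in I}\in\cS^I$,
\[\xi\{\ba:a_i=c_i\text{ for all }i\in I\}\leq\kappa\prod_{i\in I}\ell\pi(c_i).\]
Then there is a function $W\geq0$ on multisets with $\E\, W(T)^2\leq(m+1)^m\kappa$ such that, for every multiset $\tau$,
\[\sum_{\ba}\xi(\ba)\,\P[T+\ba=\tau]=W(\tau)\,\P[T=\tau].\]
\end{lemma}

\begin{proof}
Put $w(\ba)=\prod_i\ell\pi(a_i)$ and let $(\tau)_\ba$ be the number of ways to list $m$ distinct members of $\tau$ whose values are $a_1,\dots,a_m$. The formula for Poisson probabilities gives
\[\P[T+\ba=\tau]=\P[T=\tau]\,\frac{(\tau)_\ba}{w(\ba)}\qquad\text{and}\qquad\E\,(T)_\ba=w(\ba).\]
We may therefore take $W(\tau)=\sum_\ba\xi(\ba)(\tau)_\ba/w(\ba)$, and then
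\[\E\, W(T)^2=\sum_\ba\xi(\ba)\,\E\, W(T+\ba)=\sum_{\ba,\ba'}\xi(\ba)\xi(\ba')\frac{\E\,(T+\ba)_{\ba'}}{w(\ba')}.\]
Classify the lists counted by $(T+\ba)_{\ba'}$ according to the set $I$ of positions filled by the added members and the injection $\sigma\colon I\to\{1,\dots,m\}$ recording which ones are used. This gives
\[\E\, W(T)^2=\sum_{I,\sigma}\sum_\ba\xi(\ba)\,\frac{\xi\{\ba':a_i'=a_{\sigma(i)}\text{ for all }i\in I\}}{\prod_{i\in I}\ell\pi(a_{\sigma(i)})}.\]
Each fraction is at most $\kappa$ and there are at most $(m+1)^m$ pairs $(I,\sigma)$.
\end{proof}

Let $L=\lfloor2\ell\rfloor+r+1$ and, for $y\in A$ and $s\in\cS$, define
\[\mu(y)=\P[\omega(T)=y,\ |T|\leq L]\qquad\text{and}\qquad\Omega(s)=\sum_{y\in A}\sqrt{\mu(y)\,\mu(y+\omega(s))}.\]

\begin{lemma}
\label{lem:overlap}
We have $\sum_{s}\pi(s)\Omega(s)\gtrsim\lambda^{1-\delta/2}$.
\end{lemma}

\begin{proof}
Fix $s\in\cS$, condition on $s_0=s$ and let $p_s$ be the conditional probability of $\cG$. Define the tuples
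\[\be=(\bar u_k)_{k\text{ even}}\qquad\text{and}\qquad\bo=(u_k)_{k\text{ odd}},\]
where $1\leq k\leq r+1$. By~\eqref{eq:relation}, $\omega(\bo)=\omega(\be)+\omega(s)$.

Consider the distributions of $\be$ and $\bo$ restricted to the event $\cG$. If a value of $u_I$ occurs on $\cG$, then Lemma~\ref{lem:spread} bounds its probability. Any other value has restricted measure zero. Since $\pi(\bar u)=\pi(u)$, these two measures satisfy the hypothesis of Lemma~\ref{lem:plant} with $\kappa\lesssim1$ and $\kappa\lesssim\lambda^{\delta-2}$, respectively. Let $W_\be$ and $W_\bo$ be the resulting functions and put
\[\beta_\be(y)=\E\left[W_\be(T)^2\,1_{\{\omega(T)=y\}}\right]\qquad\text{and}\qquad\beta_\bo(y)=\E\left[W_\bo(T)^2\,1_{\{\omega(T)=y\}}\right].\]
Then $\sum_y\beta_\be(y)\lesssim1$ and $\sum_y\beta_\bo(y)\lesssim\lambda^{\delta-2}$.

Let $\alpha(y)$ be the probability that $\cG$ holds, $|T|\leq2\ell$ and $\omega(T+\be)=y$. By Markov's inequality and the independence of $T$, we have $\sum_y\alpha(y)\geq p_s/2$. On the event defining $\alpha(y)$, the multiset $T+\be$ has size at most $L$, so the Cauchy--Schwarz inequality gives
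\[\alpha(y)\leq\E\left[W_\be(T)\,1_{\{\omega(T)=y,\ |T|\leq L\}}\right]\leq\sqrt{\beta_\be(y)\,\mu(y)}.\]
On the same event, $T+\bo$ has size at most $L$ and $\omega(T+\bo)=y+\omega(s)$. Hence, we also have
\[\alpha(y)\leq\sqrt{\beta_\bo(y+\omega(s))\,\mu(y+\omega(s))}.\]
Taking the geometric mean of the two bounds and applying H\"older's inequality,
\[\frac{p_s}2\leq\Big(\sum_y\beta_\be(y)\Big)^{1/4}\Big(\sum_y\beta_\bo(y)\Big)^{1/4}\,\Omega(s)^{1/2}.\]
Thus $\Omega(s)\gtrsim p_s^2\lambda^{1-\delta/2}$. The lemma follows because $\sum_s\pi(s)p_s^2\geq\P[\cG]^2\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $B\subseteq A$ be the support of $\mu$ and define $g(x)=\sqrt{\mu(\phi(x))}$ for $x\in X(0)$. By (ii) and (iii), $\phi(x_0)$ is uniform and independent of $[x_0,x_1]$. Therefore,
\[\E\, g(x_0)g(x_1)=\frac1{|A|}\sum_s\pi(s)\Omega(s),\qquad\E\, g(x_0)^2\leq\frac1{|A|},\qquad(\E\, g(x_0))^2\leq\frac{|B|}{|A|^2}.\]
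Applying~\eqref{eq:mixing} to the link of the empty face, we get
\[\sum_s\pi(s)\Omega(s)\leq\lambda+|B|/|A|.\]
By Lemma~\ref{lem:overlap}, the left-hand side is at least $2\lambda$ when $\lambda$ is small, so $|A|\leq|B|/\lambda$.

On the other hand, $|B|$ is at most the number of multisets of size at most $L$ drawn from $\cS$, so
\[|B|\leq\binom{|\cS|+L}{L}\leq\left(\frac{e(N+L)}{L}\right)^L.\]
Since $\ell\geq\lambda^{-2r}\geq r+1$, we have $\ell\leq L\leq3\ell$. As $N/\ell\leq\lambda^{-d-2}$, it follows that
\[\log|A|\lesssim\ell\log(1/\lambda)=\lambda^{d+2-\delta}N\log(1/\lambda).\]
Because $\delta\leq\epsilon/2$, this gives $\log|A|\leq\lambda^{d+2-\epsilon}N$ for small $\lambda$. The proposition therefore holds with $C=2r+d+3$.
\end{proof}

The main theorem is now a special case.

\begin{restated}{\ref{thm:main}}
For every $d\geq 2$ and $\epsilon>0$, there exist $\lambda_0>0$ and $C$ such that the following holds for $0<\lambda\leq\lambda_0$. If $G$ is a finite abelian group with $\log|G|>\lambda^{-C}$, then every $d$-dimensional Cayley $\lambda$-local spectral expander over $G$ has degree at least $\lambda^{-(d+2)+\epsilon}\log|G|$.
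\end{restated}

\begin{proof}
We may assume that $\epsilon\leq1$ and $\lambda\leq 1$. Take $A=G$, let $\phi$ be the identity, give all vertices the same type and let $[x,y]=y-x$. Property (i) is clear, while (ii) and (iii) restate the definition of a Cayley complex. Here $|\cV|=1$ and $\cS=S$, so Proposition~\ref{prop:main} gives
\[\log|G|\leq\lambda^{d+2-\epsilon}\max\{|S|,\lambda^{-C}\}.\]
Since $\log|G|>\lambda^{-C}$, the maximum must be $|S|$, and the result follows.
\end{proof}

\section{Subgroups and homology}
\label{sec:further}

The other two theorems come from labellings with more than one vertex type.

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Let $A=H/[H,H]$ and fix a representative $t(Hx)$ for each right coset $Hx$. Let $\phi(x)$ be the image of $x\,t(Hx)^{-1}$ in $A$ and set
\[[x]=Hx\qquad\text{and}\qquad[x,y]=(Hx,\,x^{-1}y).\]
If $y=xs$, then $\phi(y)-\phi(x)$ is the image of $t(Hx)\,s\,t(Hxs)^{-1}$, and (i) follows. Property (ii) holds because $x_0^{-1}x_1$ is independent of $x_0$. Property (iii) holds because $x_0$ is uniform and $x\mapsto(x\,t(Hx)^{-1},Hx)$ is a bijection from $G$ to the product of $H$ with the set of cosets. Since $|\cV|=[G:H]$ and $|\cS|=[G:H]|S|$, Proposition~\ref{prop:main} gives the stated bound.
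\end{proof}

For homology, we use the following case of Oppenheim's trickling-down theorem~\cite{O18}. If a complex of dimension at least two has a connected underlying graph and the link of every vertex has second eigenvalue at most $\lambda<1/2$, then the link of the empty face has second eigenvalue at most $\lambda/(1-\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Let $A$ be any finite quotient of $H_1(X;\Z)$ and let $\widetilde X$ be the corresponding connected cover of $X$. Its vertex set may be identified with $X(0)\times A$ in such a way that the lifts of an oriented edge $(x,y)$ join $(x,a)$ to $(y,a+c(x,y))$, where $c$ is an $A$-valued cocycle. Divide the weight of each top face of $X$ equally among its $|A|$ lifts.

The link of each non-empty face of $\widetilde X$ is isomorphic to the link of its image in $X$. By trickling down, $\widetilde X$ is therefore a $2\lambda$-local spectral expander. Let $\phi(x,a)=a$ and let the type of a vertex or an oriented edge be its image in $X$. This is an $A$-labelling with $|\cV|=|X(0)|$ and $|\cS|=2|X(1)|$. Applying Proposition~\ref{prop:main} with $2\lambda$ and $\epsilon/2$ in place of $\lambda$ and $\epsilon$, we obtain, for small $\lambda$,
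\[\log|A|\leq\lambda^{d+2-\epsilon}\max\{|X(1)|,\lambda^{-C}|X(0)|\}.\]
A finitely generated abelian group whose finite quotients have bounded order is finite, so we may take $A=H_1(X;\Z)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} separates complexes from graphs, but it does not determine the optimal degree. The most important remaining question is the dependence on $n$. For fixed $\lambda$, our bound over $\F_2^n$ is still linear in $n$. Mao~\cite{M26} observed that linear degree is attainable when the links of codimension two are only required to have norm $1/d$, but we do not know whether it remains attainable for every fixed $\lambda>0$, even when $d=2$. If it does not, then a proof will need a new idea, since the density $\ell/N$ at which our exchanges become available does not tend to zero with $n$.

One may also ask how far the exponent can be raised. Each term of our relation is reached in two steps, and we gain the factor $\lambda^d$ at only one of them. The reason is that a single triangle supplies the second step for one term and the first step for the next, and Lemma~\ref{lem:drop} may select different triangles for these two purposes. A choice serving both would give the exponent $2d$. This agrees with the classical bound when $d=1$ and with Theorem~\ref{thm:main} when $d=2$, and it would be interesting to know whether it holds in every dimension.

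\begin{thebibliography}{99}

\bibitem{AGHP92} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, Simple constructions of almost $k$-wise independent random variables, \emph{Random Structures Algorithms} \textbf{3} (1992), 289--304.

\bibitem{AR94} N. Alon and Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} \textbf{5} (1994), 271--284.

\bibitem{DH24} Y. Dikstein and M. Hopkins, Chernoff bounds and reverse hypercontractivity on HDX, arXiv:2404.10961.

\bibitem{DLW24} Y. Dikstein, S. Liu and A. Wigderson, Sparser abelian high dimensional expanders, arXiv:2411.08839.

\bibitem{DK17} I. Dinur and T. Kaufman, High dimensional expanders imply agreement expanders, in \emph{Proc. FOCS 2017}.

\bibitem{FT05} J. Friedman and J.-P. Tillich, Generalized Alon--Boppana theorems and error-correcting codes, \emph{SIAM J. Discrete Math.} \textbf{19} (2005), 700--718.

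\bibitem{G73} H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} \textbf{97} (1973), 375--423.

\bibitem{G23} L. Golowich, From Grassmannian to simplicial high-dimensional expanders, arXiv:2305.02512.

\bibitem{HLW06} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} \textbf{43} (2006), 439--561.

\bibitem{KO18} T. Kaufman and I. Oppenheim, Construction of new local spectral high dimensional expanders, in \emph{Proc. STOC 2018}.

\bibitem{KM24} P. K. Kothari and P. Manohar, An exponential lower bound for linear 3-query locally correctable codes, in \emph{Proc. STOC 2024}.

\bibitem{L18} A. Lubotzky, High dimensional expanders, in \emph{Proc. ICM 2018}, Vol. 1, 705--730.

\bibitem{LSV05} A. Lubotzky, B. Samuels and U. Vishne, Ramanujan complexes of type $\tilde A_d$, \emph{Israel J. Math.} \textbf{149} (2005), 267--299.

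\bibitem{LW93} A. Lubotzky and B. Weiss, Groups and expanders, in \emph{Expanding graphs}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 10, Amer. Math. Soc., 1993, 95--109.

\bibitem{M26} S. Mao, Abelian Cayley high-dimensional expanders with polylogarithmic degree, arXiv:2609.08937.

\bibitem{MRRW77} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, \emph{IEEE Trans. Inform. Theory} \textbf{23} (1977), 157--166.

\bibitem{MNSZ22} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, preprint, 2022.

\bibitem{NS09} M. Navon and A. Samorodnitsky, Linear programming bounds for codes via a covering argument, \emph{Discrete Comput. Geom.} \textbf{41} (2009), 199--207.

\bibitem{O18} I. Oppenheim, Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps, \emph{Discrete Comput. Geom.} \textbf{59} (2018), 293--330.

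\bibitem{P88} J. Pearl, \emph{Probabilistic reasoning in intelligent systems}, Morgan Kaufmann, 1988.

\bibitem{WEM19} A. S. Wein, A. El Alaoui and C. Moore, The Kikuchi hierarchy and tensor PCA, in \emph{Proc. FOCS 2019}.

\end{thebibliography}

\end{document}
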